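# Phonon transmission at a disordered interface: lattice dynamics with controlled errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a scalar square or cubic lattice containing a plane of random masses, with standard deviation $\sigma$ and correlation length $\xi$, we determine the phonon reflection coefficient $R(\omega)$ of a wide interface to leading order in $\sigma\omega$, uniformly in $\xi$ and with all multiple scattering included. For $\omega\xi\gg1$ the accepted law $R\propto\sigma^2\omega^2$ is replaced by $\sigma^2\omega^2\ln\min\{\omega\xi,(\sigma\omega)^{-2}\}$, with an explicit coefficient. For the fcc crystal, and for layers of finite thickness between dissimilar solids, we prove a weak-disorder formula in the absence of guided modes. We also prove that the mosaic model becomes exact as $\xi\to\infty$ at any disorder strength.

---

Heat crosses the boundary between two insulating crystals as phonons, and the boundary conductance is fixed by their transmission coefficient $T(\omega)$. For a perfect boundary, $T$ follows from acoustic mismatch [1] or from lattice dynamics [2]. For a disordered one, lowest-order perturbation theory [3] predicts Rayleigh scattering, crossing over to $R=1-T\propto\omega^2$ when the wavelength falls below the correlation length. Fagas, Kozorezov, Lambert and Wigmore [4] computed $T$ for a single plane of random masses, 29 or 100 sites wide, and found qualitative agreement. They proposed a layer of finite thickness between dissimilar solids as the next problem. A sequel [5] interpreted the data through a heuristic mosaic of uniform patches.

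Other treatments use the coherent potential approximation [6], simulations supplemented by perturbative formulas for dissimilar continua [7], or asymptotics for paraxial beams [8]. To our knowledge, none bounds the error in the total transmission of a wide interface. The difficulty is that the Green's function diverges at grazing incidence and rare mass configurations resonate, so the Born series has no small parameter uniform in the width.

In this paper we count the troublesome modes instead of summing over them. Flux conservation limits the effect of each one, however sharp its resonance. Such rank estimates are familiar in random matrix theory [9]. Here they give a new law for the correlated interface, and they turn the perturbative and mosaic pictures of [3,5,7] into theorems.

We consider two semi-infinite harmonic crystals with finite-range forces, not necessarily alike, which interact only through a layer containing all the disorder. The structure is periodic over $N=L^d$ lateral cells $j$, with $d=1$ or $2$, and the layer has $n$ degrees of freedom per cell. Eliminating the leads leaves the matrix

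$$A=\Lambda-V,\qquad \Lambda(k)=K(k)-\omega^2\langle m\rangle-\Sigma_L(k)-\Sigma_R(k),\qquad V_j=\omega^2(m_j-\langle m\rangle)=\sigma\omega^2\mu_j. \tag{1}$$

Here $k$ is the lateral wavevector, $K$ contains the force constants, $m_j$ is the diagonal mass matrix of a cell, and $\Sigma_{L,R}$ are the lead self-energies. Write $\operatorname{Im}X=(X-X^\dagger)/2i$ and $\Gamma_{L,R}=\operatorname{Im}\Sigma_{L,R}\ge0$. The transmission summed over channels is [10]

$$\Theta=\|t\|_2^2,\qquad t=2\Gamma_R^{1/2}A^{-1}\Gamma_L^{1/2}, \tag{2}$$

where $\|X\|_p^p=\operatorname{Tr}|X|^p$. The operator norm is written $\|X\|$. A kernel of $A$ is annihilated by $\Gamma_{L,R}$ and $A^\dagger$ and is discarded, which amounts to $A\to A-i0$.

We denote by $\theta(\omega)$ any limit point of $\langle\Theta\rangle/N$ as $L\to\infty$. Then $T=\theta/\nu$, where $\nu(\omega)$ is the number of incident channels per cell. The ordered junction ($V=0$) has Green's function $g=\Lambda^{-1}$, transmission matrix $t_0$ and transmission $\theta_0$ per cell. The symbol $\int$ denotes the normalised average over the lateral Brillouin zone, and $*$ the corresponding convolution.

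For $\operatorname{Im}\omega^2>0$, the surface Green's function of a lead with blocks $K_0,K_1$ is the unique solution of $f=(K_0-\omega^2m-K_1fK_1^\dagger)^{-1}$ for which $fK_1^\dagger$ has spectral radius below one. By the Tarski–Seidenberg theorem, the boundary values $\Sigma_{L,R}$ and $g$ are therefore semi-algebraic in $\cos k$, $\sin k$ and $\omega^2$. Apart from finitely many frequencies, which we exclude, they are finite and continuous off a closed null set of $k$. Sums over $k$ of the bounded functions used below then converge to integrals. If necessary, a boundary twist keeps the grid off the poles of $\Sigma_{L,R}$.

This formulation includes the central-force fcc model of [4]. It also includes the scalar square ($d=1$) and cubic ($d=2$) lattices with unit springs and lead masses and one plane with $\langle m\rangle=1$. For these no frequency need be excluded. With $e(k)=\sum_i(2-2\cos k_i)$ and $s=\omega^2-e(k)$,

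$$\Lambda=-i\sqrt{s(4-s)}\quad(0<s<4),\qquad \Lambda=-\operatorname{sgn}(s)\sqrt{s(s-4)}\quad\text{otherwise}, \tag{3}$$

and $\Gamma_L=\Gamma_R=-\tfrac12\operatorname{Im}\Lambda$.

The disorder $\mu_j$ is stationary with zero mean. Its covariances and fourth cumulants are bounded by a constant times $e^{-D/\xi}$, where $\xi\ge1$ and $D$ is the largest distance between the cells involved. The covariances converge as $L\to\infty$, and we put

$$W_{\alpha\beta}(p)=\sum_j\langle\mu_j^\alpha\mu_0^\beta\rangle e^{-ipj}.$$

For the scalar lattices we take $c_j=\langle\mu_j\mu_0\rangle=c(j/\xi)$, with $c\ge0$ a fixed Schwartz function and $c(0)=1$. Poisson summation then gives $0\le W(p)\lesssim\xi^d(1+\xi|p|)^{-d-2}$, where $\lesssim$ omits a constant factor. The Gaussian spectrum of [4] corresponds to $c(x)=e^{-x^2}$. Independent masses, which we use to represent shuffling, correspond to $\xi=1$ and $c$ supported inside the unit ball.

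The calculation rests on flux conservation. The damped Green's function $G_\eta=(A-i\eta)^{-1}$ satisfies

$$\operatorname{Im}G_\eta=G_\eta^\dagger(\Gamma_L+\Gamma_R+\eta)G_\eta=G_\eta(\Gamma_L+\Gamma_R+\eta)G_\eta^\dagger. \tag{4}$$

For $u=G_\eta\Gamma_L^{1/2}f$ and $x=\|\Gamma_L^{1/2}u\|$, this gives $\|\Gamma_R^{1/2}u\|^2\le x\|f\|-x^2\le\|f\|^2/4$. Hence $t_\eta=2\Gamma_R^{1/2}G_\eta\Gamma_L^{1/2}$ and its limit $t$ have norm at most one for every Hermitian $V$. A Hermitian change of $V$ of rank $r$ therefore alters $t$ by a matrix of rank at most $r$ and norm at most two, so that

$$\|t-t'\|_p\le2r^{1/p}. \tag{5}$$

Now fix a cutoff $M$, and let $N_M$ be the number of wavevectors with $\|g(k)\|>M$. Let $g^M$ equal zero at these wavevectors and $g$ elsewhere. Define the scalar weight $w(k)=\|g^M(k)\|$, the Hermitian matrix $B=w^{1/2}Vw^{1/2}$, and the truncated Born terms $t_l=2\Gamma_R^{1/2}g^M(Vg^M)^l\Gamma_L^{1/2}$ for $l=1,2$. *For every width, every mass configuration and every $M,\eta>0$,*

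$$\|t-t_0-t_1\|_2\le3(nN_M)^{1/2}+16\|B\|_4^2, \tag{6}$$

$$\|t-t_0-t_1-t_2\|_1\le4nN_M+40\|B\|_3^3, \tag{7}$$

$$\|t-t_\eta\|_2\le6\eta\|G_\eta\|_2. \tag{8}$$

To prove (6) and (7), define on the retained wavevectors

$$J=g/w,\qquad Y_R=\Gamma_R^{1/2}gw^{-1/2},\qquad Y_L=w^{-1/2}g\Gamma_L^{1/2}.$$

All three have norm at most one, the last two by (4) with $V=0$. Moreover $t_1=2Y_RBY_L$ and $t_2=2Y_RBJBY_L$.

Split $B=B_<+B_>$, where $B_>$ contains the eigenvalues of modulus above $1/2$. Its rank is at most $2^p\|B\|_p^p$. Replace $V$ by $w^{-1/2}B_<w^{-1/2}$ on the retained wavevectors and by zero on the rest. This change has rank at most $2nN_M+\operatorname{rank}B_>$. The new Dyson series converges, and gives

$$t'=t_0+2Y_RB_<(1-JB_<)^{-1}Y_L,\qquad \|(1-JB_<)^{-1}\|\le2.$$

By Hölder's inequality, the terms of $B_<(1-JB_<)^{-1}$ beyond first order have Hilbert–Schmidt norm at most $2\|B\|_4^2$. Also $\|B_>\|_2\le2\|B\|_4^2$. Together with (5), this gives (6).

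For (7), put $\tau=\|B\|_3^3$. The terms beyond second order have trace norm at most $2\tau$. We also have $\|B_>\|_1\le4\tau$ and $\|B_>\|_2^2\le2\tau$, whence $\|BJB-B_<JB_<\|_1\le6\tau$. These contribute $24\tau$ in total, and (5) contributes $4nN_M+16\tau$.

To prove (8), we may assume $A$ invertible by first adding an infinitesimal damping. With $Z=\eta G_\eta$,

$$t-t_\eta=-2iU_R(1+iZ)^{-1}U_L,\qquad U_R=\sqrt\eta\,\Gamma_R^{1/2}G_\eta,\qquad U_L=\sqrt\eta\,G_\eta\Gamma_L^{1/2}.$$

By (4), $U_R^\dagger U_R$ and $U_LU_L^\dagger$ are at most $\operatorname{Im}Z$, so $\|U_{L,R}\|_4^2\le\|Z\|_2$. Delete from $Z$ its $r\le4\|Z\|_2^2$ singular values above $1/2$. This changes $(1+iZ)^{-1}$ by rank at most $r$ and leaves it with norm at most two. Thus, on a subspace of codimension at most $r$, $t-t_\eta$ agrees with a matrix of Hilbert–Schmidt norm at most $4\|Z\|_2$. On the orthogonal complement its norm is at most two. Hence $\|t-t_\eta\|_2^2\le16\|Z\|_2^2+4r\le32\|Z\|_2^2$, which proves (8).

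It remains to average the error terms. As $L\to\infty$,

$$\langle\|B\|_3^3\rangle/N\lesssim\sigma^3\omega^6\textstyle\int w^3, \tag{9}$$

$$\langle\|B\|_4^4\rangle/N\lesssim\sigma^4\omega^8\Big(\textstyle\int w^2\Big)\min\Big\{\xi^d\int w^2,\ \xi^{2d}\big(\int w\big)^2\Big\}. \tag{10}$$

Estimate (9) follows from

$$\|B\|_3^3\le\operatorname{Tr}(w^{1/2}|V|w^{1/2})^3\le\operatorname{Tr}w^3|V|^3.$$

The first step is Hölder's inequality. The second is the Lieb–Thirring inequality $\operatorname{Tr}(X^{1/2}YX^{1/2})^p\le\operatorname{Tr}X^pY^p$, valid for $X,Y\ge0$ and $p\ge1$ [11].

For (10), the trace separates over the $n$ components, so take $n=1$. We expand $\langle\operatorname{Tr}(w\mu)^4\rangle/N$ into three pairings and a cumulant.

- The two uncrossed pairings each equal $\int w^2(W*w)^2$.
- The crossed pairing integrates $w(k)w(k+p)w(k+p+p')w(k+p')W(p)W(p')$. It is bounded by the same quantity, because $2w(k)w(k+p+p')\le w(k)^2+w(k+p+p')^2$.
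- For the cumulant, let $\check w$ be the real-space kernel of $w$ and put $\chi(x)=e^{-|x|/3\xi}$. The cumulant is $\lesssim\chi(x_1-x_2)\chi(x_2-x_3)\chi(x_3-x_4)$. By Cauchy–Schwarz its contribution is $\lesssim(\sum_x\chi|\check w|)^2\int w^2$.

Both $W*w$ and $\sum_x\chi|\check w|$ are $\lesssim(\xi^d\int w^2)^{1/2}$ by Cauchy–Schwarz, and both are $\lesssim\xi^d\int w$ directly. This proves (10).

We first apply these estimates to the scalar lattices. Let $\rho=\operatorname{Im}g$, which equals $[s(4-s)]^{-1/2}$ on open channels and zero elsewhere. With $\rho_j=\int e^{ikj}\rho(k)$, the Born reflection coefficient is

$$R_B(\xi)=\frac{\sigma^2\omega^4}{\nu}\sum_jc(j/\xi)\,\rho_j^2. \tag{11}$$

**Result 1.** *Fix $\omega_1<2$ and $Y\ge1$. Let $\omega\le\omega_1$ and $\sigma\le1$, and let $a=\sigma\omega$ be sufficiently small. Then*

$$R=R_B(\xi)\,\big[1+O\big(a\ln(1/a)\big)\big]\qquad\text{if }\omega\xi\le Y, \tag{12}$$

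$$R=\sigma^2\omega^2\left[\frac{\omega\nu'(\omega)}{8\nu(\omega)}\,\ln\min\Big\{\omega\xi,\frac1{\sigma^2\omega^2}\Big\}+O(1)\right]\qquad\text{if }\omega\xi\ge1. \tag{13}$$

*The constants are independent of $\sigma$, $\omega$ and $\xi$. Consequently, as $a\to0$ and uniformly in $\xi$,*

$$\frac{R}{R_B(\min\{\xi,\xi_*\})}\to1,\qquad \xi_*=\sigma^{-2}\omega^{-3}. \tag{14}$$

The limit $a\to0$ includes both weak disorder at fixed frequency and low frequency at fixed disorder.

For the proof, note that $\Gamma_L=\Gamma_R$ and (4) give the optical theorem $\operatorname{Im}t=t^\dagger t$; compare [12] for electrons. Since $t_0$ is $i$ times the projector on the open channels,

$$N_{\rm open}-\Theta=\|t-t_0\|_2^2=-\operatorname{Im}\operatorname{Tr}(t-t_0).$$

Put $\rho^M=\operatorname{Im}g^M$. Then $t_1=-\sqrt{\rho^M}\,V\sqrt{\rho^M}$ is Hermitian, and $-\operatorname{Im}\operatorname{Tr}t_2=\|t_1\|_2^2$. Furthermore,

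$$\langle\|t_1\|_2^2\rangle/N\to\sigma^2\omega^4I_M,\qquad I_M=\textstyle\int\rho^M(W*\rho^M),\qquad \nu R_B=\sigma^2\omega^4I_\infty.$$

Thus (6) compares $(\nu R)^{1/2}$ with $\sigma\omega^2I_M^{1/2}$, while (7) compares $\nu R$ with $\sigma^2\omega^4I_M$.

For $\omega\le\omega_1$ we have $\nu\asymp\omega^d$ and $|g|\asymp|s|^{-1/2}$, where $\asymp$ denotes bounds in both directions. The set $|s|<x$ has measure $\lesssim\omega^{d-2}x$, so the set $|g|>u$ has measure $\lesssim\omega^{d-2}u^{-2}$. For $M\ge2$ it follows that

$$\frac{N_M}N\lesssim\frac{\omega^{d-2}}{M^2},\qquad \int(\rho-\rho^M)\lesssim\frac{\omega^{d-2}}M,\qquad \int w^2\lesssim\omega^{d-2}\ln M,\qquad \int w^3\lesssim\omega^{d-2}M. \tag{15}$$

Suppose first that $y=\omega\xi\le Y$. On a ball of radius proportional to $\xi$ we have $c_j\ge1/2$ and $\rho_j\ge\rho_0/2\asymp\omega^{d-1}$. All terms of (11) are non-negative, so $\nu R_B\gtrsim\omega^da^2y^d$.

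Choose $M=a^{-3}/\omega$. Since $a\le\omega\le y$, we have $\ln M\le4\ln(1/a)$. Equations (10) and (15) then give

$$\frac{N_M/N}{\nu R_B}\lesssim\frac{a^4}{y^d}\le a^2,\qquad \frac{\langle\|B\|_4^4\rangle/N}{\nu R_B}\lesssim a^2\ln^2(1/a).$$

Because $W\ge0$, the quantity $I_M^{1/2}$ is a seminorm of $\rho^M$. Therefore

$$|I_\infty^{1/2}-I_M^{1/2}|\le(\sup W)^{1/2}\textstyle\int(\rho-\rho^M)\lesssim a^3I_\infty^{1/2}.$$

Taking the root-mean-square ensemble average of (6) now gives (12).

Suppose next that $y\ge1$, and choose $M=1/(\sigma\omega^2)$. By (9) and (15), both errors in (7) are $O(N\omega^da^2)$. Hence $R=\sigma^2\omega^4I_M/\nu+O(a^2)$.

Let $\mathcal D(\omega^2)=\nu'/2\omega$ be the density of values of $e(k)$, and let $\kappa$ be a large constant depending on $\omega_1$. Equation (13) follows once we show that, for $\kappa\le M\omega\le\infty$,

$$I_M=\tfrac14\mathcal D(\omega^2)\ln\min\{y,M^2\omega^2\}+O(\omega^{d-2}). \tag{16}$$

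For finite $M$ the cutoff removes the channels $0<s<s_M$, where $s_M\asymp M^{-2}$ and $s_M\le\omega^2/2$. For $s\le\omega^2/2$ we have $|\mathcal D(\omega^2-s)-\mathcal D(\omega^2)|\lesssim\omega^{d-4}s$. The remaining range of $s$ contributes $O(\nu/\omega^2)$ to the next integral, so

$$\int(\rho^M)^2=\int_{s_M}^{\omega^2}\frac{\mathcal D(\omega^2-s)\,ds}{s(4-s)}=\tfrac14\mathcal D(\omega^2)\ln(M^2\omega^2)+O(\omega^{d-2}).$$

Since $\int W=1$,

$$\int(\rho^M)^2-I_M=\tfrac12\int_pW(p)\int_k|\rho^M(k+p)-\rho^M(k)|^2.$$

As a function of $e$, $\rho^M$ is bounded by $M$ and has variation $\lesssim M$. The relevant level sets of $e$ have size $\lesssim\omega^{d-1}$, so the inner integral is $\lesssim M^2\omega^{d-1}|p|$. Also $\int W(p)|p|\lesssim1/\xi$. The difference is thus $O(\omega^{d-2})$ whenever $M\le M_0=\kappa\sqrt{\xi/\omega}$. This proves (16) in that range.

For $M>M_0$, put $f=\rho-\rho^{M_0}$. Positivity gives

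$$0\le I_M-I_{M_0}\le2\sup(W*\rho)\textstyle\int f.$$

On the support of $f$ we have $|\nabla e|\asymp\omega$, and the level sets of $e$ are convex curves or pairs of points. The integral of $f$ over any ball of radius $1/\xi$ is therefore

$$\lesssim\xi^{1-d}\omega^{-1}s_{M_0}^{1/2}\lesssim\xi^{-d}M_0.$$

The decay of $W$ then gives $W*f\lesssim M_0$, and clearly $W*\rho^{M_0}\le M_0$. By (15), $I_M-I_{M_0}\lesssim\omega^{d-2}$. This completes (16), and with it (13).

Finally, (16) with $M=\infty$ shows that $R_B(\min\{\xi,\xi_*\})$ also equals the right-hand side of (13). Use (12) for $y\le Y$ and (13) for $y>Y$, and let $a\to0$ and then $Y\to\infty$. Since $\omega\nu'/\nu\asymp1$, this proves (14).

At low frequency the result is fully explicit. The function $\omega\rho(\omega q)$ converges in $L^1$ to $\tfrac12(1-q^2)^{-1/2}$ on $|q|<1$, and $\nu\simeq\omega/\pi$ for $d=1$ or $\omega^2/4\pi$ for $d=2$. For bounded $\omega\xi$, (12) becomes

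$$R\simeq\frac{\pi\sigma^2\omega^3}{16}\sum_jc_jJ_0^2(\omega j)\quad(d=1),\qquad R\simeq\frac{\sigma^2\omega^4}{4\pi}\sum_jc_j\Big(\frac{\sin\omega|j|}{\omega|j|}\Big)^2\quad(d=2), \tag{17}$$

where $J_0$ is the Bessel function. The coefficient of the logarithm in (13) tends to $d/8$.

We now allow phonon polarisation, finite thickness and dissimilar leads. For a matrix function $X(k)$, define $\mathcal W[X]_{\alpha\beta}=W_{\alpha\beta}*X_{\alpha\beta}$.

**Result 2.** *Fix $\omega$ and the statistics of $\mu$. If $\int\|g\|<\infty$, then as $\sigma\to0$,*

$$\theta=\theta_0+4\sigma^2\omega^4\int\operatorname{tr}\Big\{g^\dagger\Gamma_Rg\;\mathcal W[g\Gamma_Lg^\dagger]\Big\}+8\sigma^2\omega^4\operatorname{Re}\int\operatorname{tr}\Big\{\Gamma_Lg^\dagger\Gamma_Rg\;\mathcal W[g]\,g\Big\}+o(\sigma^2). \tag{18}$$

*The condition holds at almost every frequency of any interval in which, for almost every $k$, the ordered junction has no bound state. In particular, it holds at almost every frequency for a layer of any thickness and lattice orientation in the fcc crystal, when the mean mass equals that of the leads.*

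To prove (18), choose $M=\sigma^{-2}$. Integrability of $\|g\|$ implies $N_M/N=o(1/M)$ and $\int w^2=o(M)$. The second bound in (10) then gives $\langle\|B\|_4^4\rangle/N=o(\sigma^2)$. We also have

$$\langle\|B\|_2^2\rangle/N\lesssim\sigma^2\omega^4\xi^d\big(\textstyle\int w\big)^2=O(\sigma^2).$$

Since $\|B\|_3^3\le\|B\|_2\|B\|_4^2$, it follows that $\langle\|B\|_3^3\rangle/N=o(\sigma^2)$.

Now write

$$\Theta=\|t_0\|_2^2+2\operatorname{Re}\operatorname{Tr}t_0^\dagger(t-t_0)+\|t-t_0\|_2^2.$$

Apply (7) to the middle term and (6) to the last, using $\|t_0\|\le1$, $\langle t_1\rangle=0$ and $\|t_1\|_2\le2\|B\|_2$. The averages of $\|t_1\|_2^2$ and $2\operatorname{Re}\operatorname{Tr}t_0^\dagger t_2$ give the two integrals in (18), with $g^M$ in place of $g$. By (4) and $\|t_0\|\le1$, both integrands are $\lesssim\|g(k)\|\,\|g(k')\|$. Dominated convergence removes the cutoff.

To verify the condition, put $\lambda=\omega^2$. At fixed $k$, $g$ is the Stieltjes transform of a matrix spectral measure of bounded mass. Being semi-algebraic, it is infinite at only finitely many $\lambda$. The singular part of the measure therefore consists of bound states. On an interval free of them, the measure is $\pi^{-1}\operatorname{Im}g\,d\lambda$, and $\operatorname{tr}\operatorname{Im}g$ is integrable in $(k,\lambda)$.

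Comte, Lion and Rolin [13] showed that the finite volumes of a globally subanalytic family of sets are a polynomial in subanalytic functions of the parameter and their logarithms. Hence, for large $u$, the volume of $\{\operatorname{tr}\operatorname{Im}g>u\}$ either vanishes or is asymptotic to a multiple of $u^{-\gamma}(\ln u)^l$, with $l\ge0$. Integrability forces $\gamma>1$, so $\operatorname{Im}g\in L^p$ for some $p>1$. The Hilbert transform in $\lambda$ is bounded on $L^p$, by M. Riesz's theorem. Thus $g\in L^p$ on compact subintervals, and Fubini's theorem gives $\int\|g\|<\infty$ for almost every $\omega$.

In the perfect fcc crystal, a bound state at $k$ requires an eigenvalue of the bulk dynamical matrix $D(k,q)$ that is independent of the normal wavenumber $q$. Now $D(0,0)=0$, while $D(0,q_1)>0$ for small $q_1\ne0$. The resultant of the characteristic polynomials of $D(k,0)$ and $D(k,q_1)$ is analytic in $k$ and non-zero at $k=0$. It is therefore non-zero almost everywhere, which completes the proof.

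The last result needs neither weak disorder nor the absence of guided modes. Let $\theta_{\rm ord}(m)$ be the transmission per cell when every cell has masses $m$, and let $V(m)=\omega^2(m-\langle m\rangle)$.

**Result 3.** *Let the masses be bounded and stationary, with a one-cell distribution independent of $L$ and $\xi$. Suppose that $\langle\|m_j-m_0\|^2\rangle\to0$ for each $j$ as $L$ and then $\xi$ tend to infinity. If $\Lambda(k)-V(m_0)$ is invertible for almost every $(k,m_0)$, then*

$$\lim_{\xi\to\infty}\theta=\langle\theta_{\rm ord}(m_0)\rangle. \tag{19}$$

Invertibility always holds for the scalar lattices, by (3). It also holds whenever the atomic masses in a cell have a joint density, because the determinant is a non-zero polynomial in them.

For the proof, put $h(k;m)=[\Lambda(k)-V(m)-i\eta]^{-1}$, and let $\phi$ stand for either $1$ or $\Gamma_L^{1/2}$. By (4), $h\phi$ is bounded at fixed $\eta$. Let $h^\phi_j(m)$ be its lateral Fourier coefficients, and define $H_\phi(x,x')=h^\phi_{x-x'}(m_{x'})$. Each column of $H_\phi$ solves the ordered problem with the masses found at its source. Therefore

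$$(A-i\eta)H_\phi=\phi+F_\phi,\qquad F_\phi(x,x')=(V_{x'}-V_x)H_\phi(x,x').$$

Write $[X]=(\langle\|X\|_2^2\rangle/N)^{1/2}$. Then

$$[F_\phi]^2=\sum_j\big\langle\|(V_0-V_j)h_j^\phi(m_0)\|_2^2\big\rangle.$$

Any fixed finite set of terms tends to zero as $\xi\to\infty$. By Parseval's identity and the boundedness of the masses, the remaining tail is small uniformly in $\xi$ once $L\to\infty$. Hence $[F_\phi]\to0$ at fixed $\eta$.

Next use $G_\eta\phi=H_\phi-G_\eta F_\phi$, together with $\|G_\eta\|\le\eta^{-1}$ and $\|\Gamma_R^{1/2}G_\eta\|\le\eta^{-1/2}$. As $L$ and then $\xi$ tend to infinity, the two choices of $\phi$ give

$$[\eta G_\eta]^2\to\Big\langle\int\eta^2\|h\|_2^2\Big\rangle,\qquad [t_\eta]^2\to\Big\langle\int\|2\Gamma_R^{1/2}h\Gamma_L^{1/2}\|_2^2\Big\rangle.$$

Both integrands are at most $n$. By invertibility and dominated convergence, as $\eta\to0$ the first limit tends to zero and the second to $\langle\theta_{\rm ord}\rangle$. Inequality (8) gives $[t-t_\eta]\le6[\eta G_\eta]$, and (19) follows.

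For the scalar lattices, (19) reads

$$T\to\frac1\nu\Big\langle\int_{0<s<4}\frac{s(4-s)}{s(4-s)+\omega^4(m-1)^2}\Big\rangle.$$

This is the mosaic model proposed in [5].

Result 1 shows that a long-correlated plane has three regimes of reflection, rather than the two of [3–5]:

1. For $\omega\ll1/\xi$, Rayleigh scattering gives $R\propto\sigma^2\xi^d\omega^{d+2}$.
2. For $1/\xi\ll\omega\ll(\sigma^2\xi)^{-1/3}$, grazing phonons produce $R\propto\sigma^2\omega^2\ln(\omega\xi)$.
3. At higher frequencies, while $\sigma\omega$ remains small, the most grazing phonons are strongly reflected. The logarithm saturates, and $R\propto\sigma^2\omega^2\ln(1/\sigma\omega)$ is independent of $\xi$ to leading order.

The pure $\omega^2$ law, Eq. (14) of [5], thus misses an unbounded factor. The Born formula itself overestimates $R$ without bound as $\xi\to\infty$. For the parameters $\sigma=0.3$ and $\xi=20$ of [4], the second crossover is at $\omega\approx0.8$, inside the band. The logarithm is only about three there, so the $O(1)$ term in (13) is not negligible.

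The comparison with uncorrelated masses is also settled at weak disorder. At fixed $\omega<2$ and $\xi$, the ratio of the two reflection coefficients tends to $\sum_jc_j\rho_j^2/\rho_0^2$, which exceeds one for the Gaussian covariance. In the square lattice, the substitution $\omega^2\to8-\omega^2$, $k\to k+\pi$ sends $\Lambda$ to $-\Lambda^\dagger$, so the same holds in the upper half of the band. The crossing of the correlated and shuffled curves reported in [5] therefore cannot persist, as $\sigma\to0$, at any fixed frequency inside the band other than the van Hove point $\omega=2$.

These results give no closed formula when $\sigma$, $\omega$ and $\xi$ are all of order one, although (6)–(8) remain valid there. The uniform law (14) is proved only for the scalar lattices, and its extension to polarised phonons remains open. A further problem is to extend (18) to junctions with guided modes, which can capture phonons and radiate them again.

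**References**

[1] W. A. Little, Can. J. Phys. **37**, 334 (1959).

[2] D. A. Young and H. J. Maris, Phys. Rev. B **40**, 3685 (1989).

[3] A. G. Kozorezov *et al.*, Phys. Rev. B **57**, 7411 (1998).

[4] G. Fagas, A. G. Kozorezov, C. J. Lambert and J. K. Wigmore, arXiv:cond-mat/9808025.

[5] G. Fagas *et al.*, Phys. Rev. B **60**, 6459 (1999); arXiv:cond-mat/9903457.

[6] D. Kechrakos, J. Phys.: Condens. Matter **2**, 2637 (1990).

[7] Q. Song and G. Chen, arXiv:2106.04745.

[8] C. Gomez and K. Sølna, arXiv:2603.17488.

[9] Z. D. Bai, Statistica Sinica **9**, 611 (1999).

[10] C. Caroli, R. Combescot, P. Nozières and D. Saint-James, J. Phys. C **4**, 916 (1971).

[11] E. H. Lieb and W. E. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.

[12] A. Brataas and G. E. W. Bauer, Phys. Rev. B **49**, 14684 (1994).

[13] G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).
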